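\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{parskip}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{Nonparametric Learning under Polynomial Strong Mixing ---\\ an Information-Theoretic Approach}
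\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning guarantees for large function classes under polynomially decaying dependence usually rest on $\beta$-mixing, which allows the sample to be coupled with independent blocks. The weaker condition of $\alpha$-mixing provides no such coupling, and Deb and Mukherjee asked whether their trade-off between dependence and complexity extends to it. We establish such a trade-off, with optimal exponents, for classes that can be resolved by polynomially many cells. This covers the usual nonparametric classes in any fixed dimension. Our main result shows that \emph{random thinning makes a strongly mixing sequence nearly independent, at a cost smaller than any power of the alphabet size}. Suppose that $\alpha(k)\lesssim k^{-a}$ and that the class has entropy $\eps^{-p}$. Up to a factor $n^{o(1)}$, we obtain the following. Under long-range dependence ($a\le1$) and $L_2$-bracketing, the i.i.d.\ rate of uniform convergence holds when $p\ge2+2/a$, and this boundary is exact. For every $a>0$, least squares with martingale noise attains the minimax rate $n^{-2/(2+p)}+n^{-a/(1+a)}$, whatever the ambient dimension. For $a\le1$ we also recover, under $\alpha$-mixing alone, the rates that Deb and Mukherjee obtained for classification and neural networks under joint $\beta$- and $\rho$-mixing. An example with $O(\log^3n)$ bits per observation shows that a condition on the resolution cannot be avoided.
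\end{abstract}

\emph{Keywords:} $\alpha$-mixing; empirical risk minimization; long-range dependence; minimax rate; non-Donsker class; relative entropy.

\tableofcontents

\section{Introduction}

The error of a learning procedure is commonly controlled by comparing sample averages with expectations, uniformly over a class $\cF$. For stationary observations $X_1,\dots,X_n$ with marginal law $P$, the basic quantity is
\begin{equation}\label{eq:target}
\E\sup_{f\in\cF}|P_nf-Pf|,\qquad\text{where } P_nf:=\frac1n\sum_{t=1}^nf(X_t).
\end{equation}
Deb and Mukherjee \cite{DM} bounded \eqref{eq:target} when the $\beta$-mixing coefficients decay polynomially. They found that a sufficiently complex class has the same rate as with independent data, even if the coefficients are not summable. Their proofs, like most in this area, replace blocks of observations by independent copies using Berbee's lemma \cite{Berbee}.

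That step is unavailable under \emph{strong mixing}, or $\alpha$-mixing \cite{Rosenblatt}, the weakest of the classical mixing conditions and a standard assumption in time series analysis. Strong mixing says that each fixed event in the future is nearly independent of the past. The conditional law of the future may nevertheless be singular with respect to its unconditional law. At a polynomial mixing rate, the deviation inequalities for a single function have polynomial tails, which cannot absorb a union bound over the exponentially many functions in a nonparametric model. The extension to $\alpha$-mixing is accordingly one of the open problems in \cite[Section 7]{DM}, as is the minimax optimality of the rates. We address the following question:

\begin{center}
\emph{At what rate can a large function class be learned from data\\ that are only known to be polynomially $\alpha$-mixing?}
\end{center}

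The answer involves a third quantity besides dependence and complexity: the number $D$ of cells needed to resolve the functions in the class. Some dependence on $D$ is unavoidable, but we show that it is smaller than every power of $D$. In fixed dimension $D$ is typically polynomial in $n$, and it then has no effect on the exponent of the rate.

\subsection{Main contributions}

\emph{An illustrative example.} Suppose that $\alpha(k)\lesssim k^{-a}$, that each covariate is recorded with $O(\log n)$ bits, and that the labels are produced by one of $e^H$ classifiers, where $1\le H\le n$. Theorem \ref{thm:iso} shows that any of these classifiers that fits the sample has expected error at most
\[
n^{o(1)}\,(H/n)^{\frac a{1+a}}.
\]
By Proposition \ref{prop:sticky}, no method has a better exponent, even for $\beta$-mixing data. The classical coupling for $\alpha$-mixing variables gives this bound with an extra factor $D^{1/(2+2a)}$, and so gives nothing once $D\ge n^{2a}$.

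Our results are as follows.
\begin{enumerate}
\item \emph{A substitute for coupling.} Keep each observation independently with probability $s$. For $a\le1$, Theorem \ref{thm:thin} bounds the relative entropy, per retained observation, between the retained sample and an i.i.d.\ sample by a constant times $(D/s)^\delta s^a$, for every $\delta>0$.
\item \emph{Maximal inequalities under long-range dependence.} Theorem \ref{thm:max} is a Bernstein-type maximal inequality for classes of any cardinality. It gives i.i.d.\ rates for complex classes (Corollary \ref{cor:brack}) and fast rates for empirical risk minimization (Corollary \ref{cor:erm}).
\item \emph{Lower isometry at every polynomial rate.} Theorem \ref{thm:iso} bounds expectations of non-negative functions by their sample averages, with the optimal exponent in the remainder for all $a>0$.
\item \emph{Lower bounds.} Section \ref{sec:lower} shows that the exponents are sharp, and that $D^\delta$ cannot be replaced by a power of $\log D$.
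\item \emph{Applications.} Section \ref{sec:app} gives minimax exponents for regression and classification, and rates for neural networks.
\end{enumerate}

\subsection{Literature review}

Empirical process theory under $\beta$-mixing was developed in \cite{Yu,DMR} and extended to long-range dependence and non-Donsker classes in \cite{DM}. Under polynomial $\alpha$-mixing, the general results of Andrews and Pollard \cite{AP} and Ben Hariz \cite{BH} impose conditions on bracketing \emph{numbers} rather than on their logarithms, and so exclude classes of polynomial entropy. Certain smoothness classes can be handled through orthogonal expansions \cite[Chapter 8]{Rio}, but this requires good linear approximation. Under geometric $\alpha$-mixing a Bernstein inequality is available \cite{MPR}, and Dedecker, Kroll, Merlev\`ede and Wendler \cite{DKMW} have recently used it to prove a bracketing central limit theorem. The learning rates in \cite{SC,KW} likewise assume exponential or stretched exponential decay. We know of no earlier polynomial rates under polynomial $\alpha$-mixing for general classes of polynomial entropy in arbitrary fixed dimension.

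Several of our tools come from elsewhere. Lemma \ref{lem:area}(i) is the area theorem of coding theory \cite{AKB}, in a form for stationary processes related to erasure entropy \cite{VW}. Revealing a sparse random set of coordinates is the device behind the pinning lemma \cite{Montanari}. The covariance inequality in Hilbert space is due to Dehling and Philipp \cite{DP}. Bounding generalization error by mutual information with single observations follows \cite{XR,BZV}. Treating the noise and the lower isometry separately follows \cite{Mendelson,ZT}. The new ingredients are the iteration that proves Theorem \ref{thm:thin} and the amplification argument that proves Theorem \ref{thm:iso}.

\subsection{Notation}

We write $[n]=\{1,\dots,n\}$ and $X_A=(X_t)_{t\in A}$. Shannon entropy is $\mathrm{Ent}$, mutual information is $I(\cdot\,;\cdot)$, and logarithms are natural. The symbol $P$ always integrates over the state space, so $P(A)$ is random when the set $A$ is random. Probability on the underlying space is $\PP$. Throughout, $n\ge3$, and $\delta>0$ is arbitrary and fixed. The constants $c$, $C$ and those hidden in $\lesssim$ depend only on $\delta$ and on the constants in the stated assumptions. They never depend on $n$, $D$, $H$ or the law of the process. Function classes are taken countable, and minimizers are assumed to exist and be measurable.

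\section{Maximal inequalities under long-range $\alpha$-mixing}\label{sec:main}

We begin with the measure of dependence.

\begin{definition}[$\alpha$-mixing]
For $\sigma$-fields $\cA,\cB$, let $\alpha(\cA,\cB)$ be the supremum of $|\PP(A\cap B)-\PP(A)\PP(B)|$ over $A\in\cA$, $B\in\cB$. For a strictly stationary sequence, put
$\alpha(k)=\alpha\big(\sigma(X_t:t\le0),\sigma(X_t:t\ge k)\big)$.
\end{definition}

\begin{assumption}\label{asn:mix}
The sequence $(X_t)_{t\in\mathbb Z}$ takes values in $\cX$, is strictly stationary with marginal $P$, and satisfies $\alpha(k)\le c_0k^{-a}$ for some $a>0$, $c_0\ge1$ and all $k\ge1$.
\end{assumption}

The range $a\le1$ is that of long-range dependence. Results stated for it apply when $a>1$ with $a$ replaced by $1$.

\begin{definition}[Resolution]
A class of functions has \emph{resolution $D$} if there is a partition of $\cX$ into at most $D$ measurable cells on each of which all its members are constant.
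\end{definition}

The labels of the cells visited by $(X_t)$ again satisfy Assumption \ref{asn:mix}. For such classes we may therefore suppose that $\cX$ has at most $D$ elements.

Let $S_s\subset\mathbb Z$ contain each integer independently with probability $s$. Write $S_s^-$ and $S_s^+$ for its negative and positive elements, and define
\[
\cI(s):=\E\,I(X_0;X_{S_s^-}).
\]
Here the mutual information is computed for a fixed index set, and the expectation is over that set. By the chain rule, the expected relative entropy between the law of $X_{S_s\cap[n]}$ and the product of its marginals is at most $sn\,\cI(s)$.

\begin{theorem}[Main theorem]\label{thm:thin}
Suppose that Assumption \ref{asn:mix} holds with $a\le1$ and that $|\cX|\le D$. Then, for all $s\in(0,1]$,
\[
\cI(s)\lesssim (D/s)^{\delta}\,s^a .
\]
\end{theorem}

\begin{rem}[Comparison with coupling]
Retained observations are about $1/s$ apart, so $s^a$ is what one would expect if the $\beta$-mixing coefficients were of order $k^{-a}$. For a variable with $D$ values, coupling with an independent copy costs a multiple of $\sqrt D\,\alpha$, and this order cannot be improved \cite{Bradley}. Theorem \ref{thm:thin} avoids the factor $\sqrt D$ by using random spacings and the mixing of the whole past with the whole future. Since $\cI(s)\ge sI(X_0;X_{-1})$, its exponent cannot exceed $1$ in general.
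\end{rem}

The idea of the proof is to predict $X_0$ from the thinned past, from the thinned future, and from both. An entropy inequality shows that either side alone, at a slightly higher sampling rate, predicts nearly as well as both sides did together. Suppose that both sides together can confine $X_0$ to a small set. Then each side can do so separately. Strong mixing forces the two resulting sets to have a much smaller intersection, which still contains $X_0$. So both sides together now predict far better than before. If $\cI(s)$ were too large, a bounded number of repetitions would produce a prediction more precise than an alphabet of size $D$ allows.

We now turn to \eqref{eq:target}. For $H\ge1$ define
\[
\Pi_n(H,D):=(Dn)^\delta\,(H/n)^{\frac a{1+a}}.
\]

\begin{theorem}\label{thm:max}
Suppose that Assumption \ref{asn:mix} holds with $a\le1$. Let $\cG$ be a class of at most $e^H$ functions with resolution $D$. Then
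\begin{equation}\label{eq:max}
\E\max_{g\in\cG}\big(P_ng-\log Pe^g\big)\lesssim\Pi_n(H,D).
\end{equation}
In particular, if $Pg^2\le\sigma^2$ and $\|g\|_\infty\le b$ for all $g\in\cG$, then
\[
\E\max_{g\in\cG}|P_ng-Pg|\lesssim\sigma\sqrt{\Pi_n(H,D)}+b\,\Pi_n(H,D).
\]
\end{theorem}

For independent data, \eqref{eq:max} holds with $H/n$ on the right. Infinite classes are handled through brackets.

\begin{assumption}\label{asn:ent}
The functions in $\cF$ take values in $[-1,1]$. There is a partition of $\cX$ into at most $n^B$ cells such that, for each $\eps\in[1/n,1]$, the class $\cF$ is covered by at most $\exp(A\eps^{-p})$ brackets $\{f:l\le f\le u\}$ with $\|u-l\|_{L_r(P)}\le\eps$ and with $l,u$ constant on the cells.
\end{assumption}

The constant $B$ may be arbitrarily large. For a class on $[0,1]^d$ that is uniformly H\"older of any positive order, the requirement on the partition is automatic: replace the endpoints of each bracket by the infimum and supremum of the members of $\cF$ in it, and round outwards on a fine grid.

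\begin{cor}[Non-Donsker classes and long-range dependence]\label{cor:brack}
Suppose that Assumption \ref{asn:mix} holds with $a\le1$ and Assumption \ref{asn:ent} holds with $r=2$. Then
\[
\E\sup_{f\in\cF}|P_nf-Pf|\lesssim
\begin{cases}
n^{-\frac1p+\delta},&p\ge2+2/a,\\[2pt]
n^{-\frac a{2(1+a)}+\delta},&p<2+2/a.
\end{cases}
\]
\end{cor}

\begin{rem}[Comparison with \cite{DM}]
The exponent $1/p$ is that of independent data. Corollary 4.1 of \cite{DM} obtains it for $p>2+2/a$, without the factor $n^\delta$ or a resolution condition, when both the $\beta$- and the $\rho$-mixing coefficients are $O(k^{-a})$. Each of these two conditions implies Assumption \ref{asn:mix}. Remark \ref{rem:boundary} shows that the boundary $2+2/a$ is exact under $\alpha$-mixing.
\end{rem}

Theorem \ref{thm:max} also gives fast rates. In the next statement $\cG$ is a class of excess losses, so that $Pg$ is an excess risk.

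\begin{cor}[Empirical risk minimization]\label{cor:erm}
Suppose that Assumption \ref{asn:mix} holds with $a\le1$. Let every $g\in\cG$ satisfy $|g|\le1$ and $Pg^2\le b\,Pg$, where $b\ge1$. Suppose that a class of at most $e^H$ functions with resolution $D$ contains, for each $g\in\cG$, a function $l$ with $-1\le l\le g$ and $P(g-l)\le\eps$. Then a minimizer $\hat g$ of $P_ng$ over $\cG$ satisfies
\[
\E\,P\hat g\lesssim\inf_{g\in\cG}Pg+\eps+\Pi_n(H,D).
\]
\end{cor}

\section{Lower isometry under short and long-range dependence}\label{sec:iso}

In many problems it is easy to show that an estimator has small error on the sample. Mixing is needed only to pass to its error under $P$. For this step we obtain the optimal exponent for every $a>0$.

\begin{theorem}\label{thm:iso}
Suppose that Assumption \ref{asn:mix} holds with any $a>0$. Let $\cG$ be a class of at most $e^H$ functions $\cX\to[0,1]$ with resolution $D$, where $H\ge1$. Then, for a sufficiently large constant $C_1$,
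\[
\E\max_{g\in\cG}\big(Pg-C_1(\log n)^2P_ng\big)_+\lesssim D^\delta(\log n)^3\,(H/n)^{\frac a{1+a}}.
\]
\end{theorem}

Taking $\cG$ to be the indicators of the error sets of the classifiers gives the example in the introduction. By the Sauer--Shelah lemma, for a class of VC dimension $V\ge1$ on $D\ge2$ points one may take $H$ of order $V\log D$.

\section{Lower bounds}\label{sec:lower}

A simple Markov chain shows that the exponent $a/(1+a)$ is optimal.

\begin{prop}\label{prop:sticky}
Let $a>0$ and let $1\le H\le n$ be integers. There are $c=c(a)>0$ and a stationary Markov chain on $\{0,1,\dots,H\}$ with $\alpha(k)\le\beta(k)\le k^{-a}$ for all $k$ and the following property. Each state $i\in[H]$ has mass $\mu/H$, where $\mu=c(H/n)^{a/(1+a)}$, and is absent from $X_1,\dots,X_n$ with probability at least $1/2$.
\end{prop}

The unvisited part of $[H]$ has expected mass at least $\mu/2$. Hence the left side in Theorem \ref{thm:iso} is at least of order $\mu$ for the class $\{\one_A:A\subset[H]\}$, and so is that of \eqref{eq:max} for $\{-\one_A:A\subset[H]\}$.

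\begin{rem}[On the $2+2/a$ threshold]\label{rem:boundary}
Choose $H$ of order $\mu^{-p/2}$, so that $\mu$ is of order $n^{-1/(1+1/a+p/2)}$. The indicators of subsets of $[H]$ fit in one bracket of $L_2$-width $\sqrt\mu$, and there are $2^H$ of them. They therefore satisfy Assumption \ref{asn:ent} with $r=2$ and constants free of $n$. If $p<2+2/a$, then $\mu$ exceeds $n^{-1/p}$ by a power of $n$. So the i.i.d.\ exponent fails below the threshold in Corollary \ref{cor:brack}.
\end{rem}

Under $\beta$-mixing the resolution plays no role. Under $\alpha$-mixing it does.

\begin{theorem}\label{thm:flag}
For every $a>0$ there is a constant $C$ such that the following holds for infinitely many $n$. There are a stationary sequence with $\alpha(k)\le Ck^{-a}$ on an alphabet of size $D\le\exp(C\log^3n)$, and at most $D$ sets, each of mass at least $1/2$, such that with probability at least $1/5$ one of the sets contains none of $X_1,\dots,X_n$.
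\end{theorem}

Here $H=O(\log^3n)$. Consequently Theorems \ref{thm:max} and \ref{thm:iso} become false if $D^\delta$ is replaced by any power of $\log D$.

\section{Applications}\label{sec:app}

\subsection{Minimax rates in nonparametric regression}

Let $Y_t=f_\star(X_t)+\xi_t$ with $X_t\in[0,1]^d$, and suppose that
\begin{equation}\label{eq:noise}
\E\big[e^{\lambda\xi_t}\mid X_1,\dots,X_t,\xi_1,\dots,\xi_{t-1}\big]\le e^{\lambda^2/2}\qquad(\lambda\in\mathbb R).
\end{equation}
The covariates may depend on past noise, as in autoregression. Nothing is assumed about their marginal law.

\begin{assumption}\label{asn:reg}
We have $f_\star\in\cF$, where every $f\in\cF$ satisfies $|f|\le1$ and $|f(x)-f(y)|\le A\|x-y\|^\eta$ for some fixed $\eta\in(0,1]$. For $\eps\le1$, the class $\cF$ has an $\eps$-net in the uniform norm with at most $\exp(A\eps^{-p})$ elements.
\end{assumption}

\begin{theorem}\label{thm:reg}
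Suppose that the covariates satisfy Assumption \ref{asn:mix} with any $a>0$, and that \eqref{eq:noise} and Assumption \ref{asn:reg} hold. The least squares estimator $\hat f$ over such a net of radius $n^{-1/(2+p)}$ satisfies
\[
\E\|\hat f-f_\star\|_{L_2(P)}^2\lesssim n^\delta\Big(n^{-\frac2{2+p}}+n^{-\frac a{1+a}}\Big).
\]
If two members of $\cF$ agree at one point and differ at another, then the worst-case risk of every estimator under these assumptions is at least $c_\cF\,n^{-a/(1+a)}$, with $c_\cF>0$ free of $n$.
\end{theorem}

The first term is the minimax rate for i.i.d.\ data with Gaussian noise whenever the $L_2(P)$ entropy of $\cF$ is of order $\eps^{-p}$ for some design $P$ \cite{YB}. For classes satisfying both lower bound conditions, the minimax rate over all designs is thus
\[
n^{-\min\{2/(2+p),\ a/(1+a)\}+o(1)},
\]
and \emph{the i.i.d.\ exponent is attainable exactly when $a\ge2/p$}. This threshold does not involve $d$ except through $p$. For the composition classes of \cite{SH}, $p$ is determined by the smoothness and intrinsic dimensions of the components. They therefore escape the curse of dimensionality at every polynomial $\alpha$-mixing rate.

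\subsection{Classification under the Mammen--Tsybakov margin condition}

Now let $Y_t\in\{0,1\}$, with no martingale condition on the labels. Let $\cF$ be a class of classifiers containing the Bayes classifier $f_\star$, and let $\mathcal E(f)=\PP(Y_0\ne f(X_0))-\PP(Y_0\ne f_\star(X_0))$.

\begin{theorem}\label{thm:class}
Suppose that the pairs $(X_t,Y_t)$ satisfy Assumption \ref{asn:mix} with $a\le1$, that $\cF$ satisfies Assumption \ref{asn:ent} with $r=1$, and that $\PP(f(X_0)\ne f_\star(X_0))\le b\,\mathcal E(f)$ for all $f\in\cF$. Then the minimizer $\hat f$ of the training error satisfies
\[
\E\,\mathcal E(\hat f)\lesssim n^{-\frac1{p+1+1/a}+\delta}.
\]
In the worst case over such classes and processes, no estimator has a better exponent.
\end{theorem}

\subsection{Smooth function estimation using deep neural networks}

Let $X_t\in[0,1]^d$ and $|Y_t|\le1$, and let $f_\star(x)=\E[Y_0\mid X_0=x]$ lie in a H\"older ball of smoothness $\nu$, with $|f_\star|\le1$. The noise may now be long-range dependent itself. By \cite[Theorem 4]{FG}, in the form used in \cite{DM}, ReLU networks with a suitable constant depth, width $N$ and weights bounded by a suitable power of $N$ approximate $f_\star$ uniformly within $O(N^{-2\nu/d})$. Let $\hat f$ be the least squares estimator over these networks, truncated to $[-1,1]$.

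\begin{theorem}\label{thm:dnn}
Suppose that the pairs $(X_t,Y_t)$ satisfy Assumption \ref{asn:mix} with $a\le1$, and let $N^2$ be of order $n^{d/(d+2\nu(1+a)/a)}$. Then
\[
\E\|\hat f-f_\star\|^2_{L_2(P)}\lesssim n^{-\frac{2\nu}{d+2\nu(1+a)/a}+\delta}.
\]
\end{theorem}

The exponents in Theorems \ref{thm:class} and \ref{thm:dnn} are those that \cite[Theorems 6.5 and 6.1]{DM} obtain under joint $\beta$- and $\rho$-mixing. We do not claim that the second is minimax.

\section{Conclusion and future research}

On domains of polynomial resolution, polynomial $\alpha$-mixing suffices for learning large function classes. In the problems where we have matching bounds, the worst case is already attained by $\beta$-mixing chains. Three questions remain open.
\begin{itemize}
\item \textbf{Short-range dependence.} For $a>1$, Theorem \ref{thm:iso} has exponent $a/(1+a)$, but we obtain \eqref{eq:max} only with exponent $1/2$. We do not know whether this is a real limitation.
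\item \textbf{Uniform brackets.} Under $\beta$-mixing with $a<1$, classes with $L_\infty$ entropy $\eps^{-p}$ have the i.i.d.\ rate as soon as $p>1+1/a$ \cite[Corollary 3.1]{DM}. Under $\alpha$-mixing our results do not settle the range $1+1/a<p<2+2/a$.
\item \textbf{The price of resolution.} It exceeds every power of $\log D$ and is smaller than every power of $D$. Its exact order is unknown.
\end{itemize}

\appendix

\section{Proofs of the main results}

\subsection{Auxiliary lemmas}

The three lemmas below are proved in Appendix \ref{sec:aux}. In the last two, $|\cX|\le D$ and every letter has positive mass.

\begin{lemma}\label{lem:cov}
If $U,V$ are random vectors in a Euclidean space with $\|U\|\le u$ and $\|V\|\le v$, then
\[
|\E\langle U,V\rangle-\langle\E U,\E V\rangle|\le8uv\,\alpha(\sigma(U),\sigma(V)).
\]
\end{lemma}

Give the integers independent uniform marks in $[0,1]$, independent of the process, and let $S_r$ be the set of integers with mark at most $r$. These sets increase with $r$. Define the two-sided information
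\[
\cJ(r):=\E\,I(X_0;X_{S_r\setminus\{0\}}),
\]
which is non-decreasing in $r$.

\begin{lemma}\label{lem:area}
(i) We have $\cI(r)=\E\,I(X_0;X_{S_r^+})$ and $r\,\cI(r)=\int_0^r\cJ(u)\,du$. In particular, $\cI$ is continuous on $(0,1]$, and $\cJ(r)\le2\cI(2r)$ for $r\le1/2$.

(ii) If $0<2r\le r'\le1$, then
\[
\E\,I\big(X_0;X_{S_r^+}\mid X_{S_{r'}^-}\big)\le\frac{2r}{r'}\,\cJ(r'),
\]
and the same holds with $+$ and $-$ exchanged.
\end{lemma}

For a $\sigma$-field $\cA$, let $w_\cA(x)=\PP(X_0=x\mid\cA)/P(\{x\})$ be the conditional density of $X_0$.

\begin{lemma}\label{lem:dens}
Let $\cA\subset\cB$ be $\sigma$-fields and $v>0$.

(i) $\E\,w_\cA(X_0)\le D$, and $\E\,P(w_\cA>v)\le\PP(w_\cA(X_0)>v)/v$.

(ii) For a $\cB$-measurable random set $A\subset\cX$, $\;\PP(X_0\in A,\ w_\cB(X_0)\le v)\le v\,\E P(A)$.

(iii) $\PP\big(w_\cB(X_0)>4w_\cA(X_0)\big)\le3\,\E\log\big(w_\cB(X_0)/w_\cA(X_0)\big)$.
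\end{lemma}

\subsection{Proof of Theorem \ref{thm:thin}}

It suffices to treat small $\delta$. The case $a=1$ follows from the case of exponent $1-\delta/2$ with $\delta/2$ in place of $\delta$. So assume $\delta<a<1$, and put $\kappa=a-\delta$. We discard letters of mass zero.

Let $\cA_r^\pm$ be generated by all the marks together with $X_{S_r^\pm}$, and let $\cA_r=\cA_r^-\vee\cA_r^+$. Write $w_r^-,w_r^+,w_r$ for the corresponding conditional densities. Then
\[
\E\log w_r^\pm(X_0)=\cI(r),\qquad\E\log w_r(X_0)=\cJ(r).
\]
A bar will denote conditional expectation given the marks. Note that $\overline{w_r^\pm}(x)=1$ for every $x$.

The smallest element $T$ of $S_r^+$ is geometric, so
\[
\E\,\alpha(T)\le c_0\Big(r\sum_{k\le1/r}k^{-a}+r^a\Big)\le Cr^a.
\]
Let $\varphi^\pm$ be $\cA_r^\pm$-measurable random functions on $\cX$ with $P\big((\varphi^\pm)^2\big)\le v$. Lemma \ref{lem:cov} in $L_2(P)$, applied conditionally on the marks, gives
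\begin{equation}\label{eq:decor}
\E\,P(\varphi^-\varphi^+)\le\E\,P\big(\overline{\varphi^-}\;\overline{\varphi^+}\big)+Cv\,r^a.
\end{equation}

\textbf{Step 1: an extremal scale.} Since $\log y\le y-1$, Lemma \ref{lem:cov} gives
\[
\cI(r)\le\E\,w_r^+(X_0)-1=\sum_x\mathrm{Cov}\big(w_r^+(x),\one\{X_0=x\}\big)\le Cr^a\sum_x\frac1{P(\{x\})}.
\]
Thus $\cI(r)/r^\kappa\to0$ as $r\to0$, and this ratio attains its maximum at some $s\in(0,1]$. Put
\[
\iota=\cI(s),\qquad N=D/s,\qquad L=\log N.
\]
By maximality,
\begin{equation}\label{eq:extremal}
\cI(r)\le(r/s)^\kappa\iota\qquad(0<r\le1).
\end{equation}
The theorem asserts that $\iota/s^\kappa\lesssim D^\delta$. It is therefore enough to derive a contradiction from
\begin{equation}\label{eq:contra}
\iota\ge\Lambda N^\delta s^a
\end{equation}
when $\Lambda$ is a sufficiently large constant depending only on $a,c_0,\delta$.

As $\iota\le\log D\le L$, \eqref{eq:contra} gives $s\le s^a\le LN^{-\delta}/\Lambda\le1/(\delta\Lambda)$. So by increasing $\Lambda$ we can make $N\ge1/s$ as large as we wish, and then $s\le N^{-\delta/2}$. Also $s\le\iota/\Lambda$.

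\textbf{Step 2: the two-sided density is often large.} For $r>s$, Lemma \ref{lem:area}(i) and \eqref{eq:extremal} give
\[
(r-s)\cJ(s)\le r\cI(r)-s\iota\le s\iota\big((r/s)^{1+\kappa}-1\big).
\]
Letting $r\downarrow s$, we get $\cJ(s)\le(1+\kappa)\iota$.

Let $M=N^\delta$ and $\varphi^\pm=\min(w_s^\pm,M)$. Then $P((\varphi^\pm)^2)\le M$ and $\overline{\varphi^\pm}\le1$. By Jensen's inequality, \eqref{eq:decor} and \eqref{eq:contra},
\begin{equation}\label{eq:jensen}
\E\log\frac{\varphi^-(X_0)\varphi^+(X_0)}{w_s(X_0)}\le\log\E\,P(\varphi^-\varphi^+)\le CMs^a\le\frac{C\iota}\Lambda.
\end{equation}
For $y>0$ we have $\log y-\log\min(y,M)\le L\one\{y>M\}+y/N$. Put $\pi^\pm=\PP(w_s^\pm(X_0)>M)$. Lemma \ref{lem:dens}(i) then gives
\[
\E\log\varphi^\pm(X_0)\ge\iota-L\pi^\pm-s.
\]
Substituting in \eqref{eq:jensen} yields
\[
(1-\kappa)\iota\le2\iota-\cJ(s)\le L(\pi^-+\pi^+)+C\iota/\Lambda.
\]
For large $\Lambda$, one of $\pi^\pm$, say $\pi^-$, is therefore at least $(1-\kappa)\iota/(4L)$. By Lemma \ref{lem:dens}(i) and (ii), the probability that $w_s^-(X_0)>M$ and $w_s(X_0)\le M/2$ is at most $\pi^-/2$. Hence
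\begin{equation}\label{eq:start}
\PP\big(w_s(X_0)>N^\delta/2\big)\ge m_0:=\frac{(1-\kappa)\iota}{8L}.
\end{equation}

\textbf{Step 3: iteration.} Let $k_0=\lceil4/\delta\rceil$, and for $k\le k_0$ define
\[
R_0=1,\quad R_{k+1}=(L^2R_k)^{\frac1{1-\kappa}},\quad r_k=sR_k,\quad V_k=\tfrac12N^{\delta+k\delta/2},\quad m_k=4^{-k}m_0.
\]
Each $R_k$ is a fixed power of $L$, and $s\le N^{-\delta/2}$. So $r_k\le1/2$ for all $k\le k_0$ when $N$ is large. We claim that
\begin{equation}\label{eq:claim}
\PP\big(w_{r_k}(X_0)>V_k\big)\ge m_k\qquad(0\le k\le k_0).
\end{equation}
For $k=0$ this is \eqref{eq:start}. Assume it for some $k<k_0$. Write $r=r_k$, $r'=r_{k+1}$ and $V=V_k$, and let $A=\{x:w_r(x)>V\}$ and $m=\PP(X_0\in A)\ge m_k$.

\emph{Each side alone locates $X_0$.} Let $h$ be the conditional density given $\cA_{r'}^-\vee\cA_r^+$. This $\sigma$-field contains $\cA_r$, so Lemma \ref{lem:dens}(i) and (ii) give
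\[
\PP\big(X_0\in A,\ h(X_0)\le V/8\big)\le(V/8)\,\E P(A)\le m/8.
\]
The expectation of $\log(h(X_0)/w_{r'}^-(X_0))$ is the conditional information in Lemma \ref{lem:area}(ii). By that lemma, Lemma \ref{lem:dens}(iii) and \eqref{eq:extremal},
\[
\PP\big(h(X_0)>4w_{r'}^-(X_0)\big)\le\frac{12r}{r'}\cI(2r')\le24R_kR_{k+1}^{\kappa-1}\iota=\frac{24\iota}{L^2}\le\frac m8
\]
for large $N$. Define $A^\pm=\{x:w_{r'}^\pm(x)>V/32\}$. The last two displays show that $\PP(X_0\in A\setminus A^-)\le m/4$. The same holds for $A^+$, and so
\begin{equation}\label{eq:both}
\PP(X_0\in A^-\cap A^+)\ge m/2.
\end{equation}

\emph{The intersection is small.} Markov's inequality gives $P(A^\pm)\le32/V$ and $\overline{\one_{A^-}}\le32/V$. Since $V/32\ge4$, Lemma \ref{lem:dens}(i), followed by (iii) with $\cA$ trivial, gives $\E P(A^+)\le96\,\cI(r')/V$. Apply \eqref{eq:decor} to the indicators of $A^\pm$:
\[
\E P(A^-\cap A^+)\le C\Big(\frac{\cI(r')}{V^2}+\frac{(r')^a}V\Big)\le\frac{CR_{k+1}\,\iota}{VN^\delta}.
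\]
The last step uses \eqref{eq:extremal}, \eqref{eq:contra} and $V\ge N^\delta/2$. As $V_{k+1}=VN^{\delta/2}$, Lemma \ref{lem:dens}(ii) now gives
\[
\PP\big(X_0\in A^-\cap A^+,\ w_{r'}(X_0)\le V_{k+1}\big)\le CR_{k+1}N^{-\delta/2}\iota\le m/4
\]
for large $N$. Together with \eqref{eq:both}, this proves \eqref{eq:claim} for $k+1$.

\textbf{Step 4: conclusion.} We have $V_{k_0}\ge N^2/2$. By \eqref{eq:claim}, Markov's inequality and Lemma \ref{lem:dens}(i),
\[
4^{-k_0}\frac{(1-\kappa)\iota}{8L}\le\frac{2D}{N^2}=\frac{2s}N\le\frac{2\iota}N.
\]
This is false for large $N$. Only finitely many largeness conditions were imposed, each depending only on $a,c_0,\delta$. Hence \eqref{eq:contra} fails for a suitable constant $\Lambda$. \qed

\subsection{Proof of Theorem \ref{thm:max}}

Assume $|\cX|\le D$, and let $\hat g$ attain the maximum in \eqref{eq:max}. The variational formula for relative entropy, applied conditionally on $\hat g$, gives
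\[
\E\big[\hat g(X_t)-\log Pe^{\hat g}\big]\le I(\hat g;X_t).
\]
For any $Z$ we have $I(\hat g;X_t\mid Z)\ge I(\hat g;X_t)-I(X_t;Z)$. Hence, by the chain rule,
\[
H\ge\E\,I(\hat g;X_{S_s\cap[n]})=s\sum_{t=1}^n\E\,I\big(\hat g;X_t\mid X_{S_s\cap[t-1]}\big)\ge s\sum_{t=1}^n\big(I(\hat g;X_t)-\cI(s)\big).
\]
Therefore, for every $s\in(0,1]$,
\begin{equation}\label{eq:transfer}
\E\max_{g\in\cG}\big(P_ng-\log Pe^g\big)\le\cI(s)+\frac H{sn}.
\end{equation}
If $H\le n$, take $s=(H/n)^{1/(1+a)}\ge1/n$ and apply Theorem \ref{thm:thin}. If $H>n$, use $I(\hat g;X_t)\le\log D$ instead. This proves \eqref{eq:max}.

Since $e^y\le1+y+y^2$ for $y\le1$,
\begin{equation}\label{eq:mgf}
\log Pe^g\le Pg+Pg^2\qquad\text{whenever }g\le1.
\end{equation}
Apply \eqref{eq:max} to the functions $\pm\lambda g$ with $0<\lambda\le1/b$. We get $\E\max|P_ng-Pg|\le\lambda\sigma^2+C\Pi_n(H,D)/\lambda$, and it remains to optimize over $\lambda$. \qed

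\subsection{Proof of Theorem \ref{thm:iso}}

Assume $|\cX|\le D$. We first treat deviations comparable to the mass of a fixed set.

\begin{lemma}\label{lem:fixed}
Let $U\subset\cX$ and $u=P(U)>0$. There is a positive integer $\ell_0\lesssim u^{-1-1/a}$ with the following property. If $\cG'$ consists of at most $e^{H'}$ functions $\cX\to[0,1]$ vanishing outside $U$, with $H'\ge1$, and if $\ell=m\ell_0$ for an integer $m\ge CD^\delta H'$, then
\[
\E\max_{g\in\cG'}(Pg-P_\ell g)\le u/10.
\]
\end{lemma}

\begin{proof}
Let $\theta=1/40$, $q=\lceil(c_0/(\theta u))^{1/a}\rceil$, $b=\lceil\theta/u\rceil$ and $\ell_0=qb$. Then $\alpha(q)\le\theta u$ and $(b-1)u\le\theta$. The measure $P_\ell$ is an average over the $q$ residue classes modulo $q$. By convexity and stationarity we may replace it by the empirical measure $P'$ of $X'_t=X_{qt}$, $t\in[mb]$.

Divide $(X'_t)$ into consecutive blocks of length $b$. Let $Z_i$ be the first value in block $i$ that belongs to $U$. If there is none, let $Z_i$ be a new letter, at which all $g$ vanish. The sequence $(Z_i)$ is stationary, has at most $D+1$ letters, and satisfies Assumption \ref{asn:mix} with exponent $\min(a,1)$. Let $Q$ be its marginal and $Q_m$ its empirical measure. For $g\in\cG'$ we have $Q_mg\le bP'g$, and
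\[
bPg-Qg\le\sum_{t=1}^b\PP\big(X'_t\in U,\ X'_j\in U\text{ for some }1\le j<t\big)\le b\big((b-1)u^2+\alpha(q)\big)\le2\theta bu.
\]
By Theorem \ref{thm:thin} with a smaller value of $\delta$, the function $\cI$ of $(Z_i)$ satisfies $\cI(s)\le\theta^4/8$ at $s=cD^{-\delta}$, for a small constant $c$. For large $C$, also $H'/(sm)\le\theta^4/8$. Apply \eqref{eq:transfer} and \eqref{eq:mgf} to the functions $-\theta^2g/2$. This gives $\E\max(Qg-Q_mg)\le\theta^2$. Hence
\[
\E\max_{g\in\cG'}(Pg-P'g)\le\theta^2/b+2\theta u\le3\theta u<u/10.\qedhere
\]
\end{proof}

We now prove the theorem. The plan is to turn a function of small mass that the sample avoids into one that fills a constant fraction of a fixed set and is still avoided.

Put $L=\log n$. Add the zero function to $\cG$, so that $\log|\cG|\le2H$. Let $\hat g$ maximize $Pg-C_1L^2P_ng$, and set $\mu=\E P\hat g$. The quantity to be bounded is at most $\mu$. Since the maximum is non-negative,
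\begin{equation}\label{eq:avoid}
\E P_n\hat g\le\mu/(C_1L^2).
\end{equation}
Suppose, for a contradiction, that
\begin{equation}\label{eq:big}
\mu\ge C_2D^\delta L^3(H/n)^{a/(1+a)}
\end{equation}
for a large constant $C_2$. In particular $\mu\ge1/n$.

\textbf{Choice of parameters.} The points $x$ with $\E\hat g(x)<\mu/2$ contribute at most $\mu/2$ to $\mu$. The other points fall into $O(L)$ dyadic levels. So there is $v\in[\mu/2,1]$ such that the non-random set $U=\{x:v\le\E\hat g(x)<2v\}$ has mass $u$ with
\begin{equation}\label{eq:uv}
uv\ge c\mu/L.
\end{equation}
Let $K=\lceil\log_2(2/v)\rceil\lesssim L$ and $k=\lceil4K/v\rceil$, and take $\ell_0$ from Lemma \ref{lem:fixed}. By \eqref{eq:uv} and \eqref{eq:big},
\[
Kk\ell_0\lesssim L^2(uv)^{-1-1/a}\lesssim L^{3+1/a}\mu^{-1-1/a}\le\frac n{C_2D^\delta H}.
\]
Let $\ell$ be the largest multiple of $\ell_0$ not exceeding $n/(2K)$. For large $C_2$, the display shows that $\ell\ge n/(4K)$ and that Lemma \ref{lem:fixed} applies with $H'=2kH$. Moreover $K\alpha(\ell)\lesssim L^{1+a}n^{-a}\lesssim\mu/C_2$, so we may assume $K\alpha(\ell)\le v/4$.

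\textbf{Amplification.} Choose intervals $W_1,\dots,W_K\subset[n]$ of length $\ell$, separated by gaps of length $\ell$. Define
\[
g_j(x)=\E[\hat g(x)\mid X_{W_j}],\qquad U_j=\{x\in U:g_j(x)\ge1/k\}.
\]
Fix $x\in U$. The event $\{x\in U_j\}$ depends only on $X_{W_j}$, and $\E[\hat g(x)\one\{x\notin U_j\}]\le1/k$. Applying the definition of $\alpha$ successively to these events,
\[
v\le\E\hat g(x)\le\frac Kk+\PP\Big(x\in\bigcap_jU_j\Big)\le\frac v4+\prod_j\PP(x\in U_j)+K\alpha(\ell).
\]
The product is thus at least $v/2\ge2^{-K}$. By the inequality of arithmetic and geometric means, the average of its factors is at least $1/2$. Integrating over $U$ gives $K^{-1}\sum_j\E P(U_j)\ge u/2$.

Given $X_{W_j}$, draw $g_{j,1},\dots,g_{j,k}$ independently from the conditional law of $\hat g$, and put
\[
G_j=\one_U\Big(1-\prod_{i=1}^k(1-g_{j,i})\Big).
\]
These functions belong to a fixed class with at most $e^{2kH}$ members. For $x\in U$, the conditional mean of $G_j(x)$ given $X_{W_j}$ is $1-(1-g_j(x))^k$. This is at least $1/2$ on $U_j$, so
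\[
\frac1K\sum_j\E PG_j\ge\frac u4.
\]
It is also at most $kg_j(x)$. For $t\in W_j$ we therefore have $\E G_j(X_t)\le k\,\E g_j(X_t)=k\,\E\hat g(X_t)$. By \eqref{eq:avoid} and \eqref{eq:uv},
\[
\frac1{K\ell}\sum_j\sum_{t\in W_j}\E G_j(X_t)\le4k\,\E P_n\hat g\le\frac{Cu}{C_1}\le\frac u{10},
\]
provided $C_1$ is large. So on some window the expected difference between $PG_j$ and the sample average of $G_j$ is at least $3u/20$. This contradicts Lemma \ref{lem:fixed}. \qed

\subsection{Proof of Proposition \ref{prop:sticky}}

Let $q=(n/H)^{1/(1+a)}$ and $\mu=cq^{-a}$ with $c\le1/4$. Let $P$ give mass $1-\mu$ to $0$ and $\mu/H$ to each $i\in[H]$. At each step the chain is redrawn from $P$ with probability $1/q$, and otherwise stays where it is. Then
\[
\beta(k)=(1-1/q)^k\sum_xP(\{x\})\big(1-P(\{x\})\big)\le2cq^{-a}e^{-k/q}\le k^{-a}
\]
if $c$ is small in terms of $a$. A given $i\in[H]$ is visited with probability at most $(1+n/q)\mu/H\le2c\le1/2$. \qed

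\subsection{Proof of Theorem \ref{thm:flag}}

Let $\mathbb F$ be the field with $B$ elements. The \emph{flag} of an ordered list of vectors is the sequence of spans of its initial segments. Call a permutation $\sigma$ of $[d+1]$ \emph{indecomposable} if $\sigma([i])\ne[i]$ for all $i\in[d]$. Expansion estimates like the following are familiar from the theory of high-dimensional expanders \cite{DD}. We give a proof in Appendix \ref{sec:aux}.

\begin{lemma}\label{lem:flag}
Let $e_1,\dots,e_{d+1}$ be independent and uniform in $\mathbb F^{d+1}$, and let $\sigma$ be indecomposable. Let $\Phi$ and $\Phi'$ be the flags of $(e_i)$ and $(e_{\sigma(i)})$. For all functions $\varphi,\psi$ with values in $[0,1]$,
\[
|\mathrm{Cov}(\varphi(\Phi),\psi(\Phi'))|\le Cd^4/\sqrt B.
\]
\end{lemma}

\textbf{Construction.} For a large integer $m$, let $n=\lfloor e^m\rfloor$, $w=\lceil7am\rceil$ and $d=w(m+1)+1$. Let $B$ be the smallest power of $2$ that is at least $e^{6am}$. The alphabet is $\mathbb F^{d+1}$, so $\log D\lesssim m^3$.

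Let $(J_t)$ be i.i.d.\ on $\{w+1,\dots,d\}$ with $\PP(J_t>j)=e^{-(j-w)/w}$ for $w\le j<d$. In particular $\PP(J_t=d)=e^{-m}$. We keep a list of $d$ vectors, ordered from the youngest (position $1$) to the oldest (position $d$). At time $t$ we delete the vector in position $J_t$ and insert an independent uniform vector at the front. Any $d$ deletions in position $d$ remove all earlier vectors, so this defines a stationary sequence of lists indexed by $\mathbb Z$. Given all the $J_t$, each list consists of $d$ independent uniform vectors.

Using independent randomness, let $X_t$ be uniform among the vectors $x$ with $x\cdot e=0$ for every $e$ in the list at time $t$. The marginal $P$ is invariant under invertible linear maps and gives mass at most $1/B$ to $0$. So for $e\ne0$ the set $\{x:x\cdot e\ne0\}$ has mass at least $1-2/B\ge1/2$. With probability at least $(1-e^{-m})^n-1/B\ge1/5$, the oldest vector at time $0$ is nonzero and survives through time $n$. Its set then contains none of $X_1,\dots,X_n$.

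\textbf{Mixing at long lags.} If $J_t=d$ at least $d$ times in $[k]$, then $(X_t)_{t\ge k}$ is determined by the randomness introduced after time $0$. For $k\ge e^{2m}$ this gives
\[
\alpha(k)\le2\,\PP\big(\mathrm{Bin}(k,e^{-m})<d\big)\le2^{d+1}e^{-\sqrt k/2}\lesssim k^{-a},
\]
since $d\lesssim\log^2k$. For smaller $k$ it suffices to show that $\alpha(1)\lesssim e^{-2am}$.

\textbf{Mixing at lag one.} Condition on $J=(J_t)$. Let $e_1,\dots,e_d$ be the list at time $0$, oldest first, and let $e_{d+1}$ be the vector inserted at time $1$. Let $\sigma$ order these vectors by decreasing time of deletion. Define $\Phi,\Phi'$ as in Lemma \ref{lem:flag}.

Among these vectors, those present at a time $t\le0$ form an initial segment of $(e_i)$. Those present at a time $t\ge1$ form an initial segment of $(e_{\sigma(i)})$. No other vector is present in both periods. So for events $E^-\in\sigma(X_t:t\le0)$ and $E^+\in\sigma(X_t:t\ge1)$, the conditional covariance of their indicators given $J$ has the form in Lemma \ref{lem:flag}. Furthermore, $\PP(E^-\mid J)$ depends only on $(J_t)_{t\le0}$ and $\PP(E^+\mid J)$ only on $(J_t)_{t\ge1}$, so these two variables are independent. Therefore
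\[
\alpha(1)\le Cd^4e^{-3am}+\sum_{i=1}^d\PP\big(\sigma([i])=[i]\big).
\]
Put $k=d-i$. If $k\le w$, the event $\sigma([i])=[i]$ is impossible, because the first deletion removes one of $e_1,\dots,e_i$. If $k>w$, it requires that the $k$ youngest vectors at time $0$ all be deleted before any older one. As long as no older vector has been deleted and $r$ of these $k$ remain, they occupy positions $k-r+1,\dots,k$. The next deletion in a position above $k-r$ hits one of them with probability
\[
1-\PP(J_1>k)/\PP(J_1>k-r)\le1-e^{-r/w}.
\]
Multiplying over $r=1,\dots,w$ bounds the probability of the event by $(1-1/e)^w\le e^{-3am}$. Thus $\alpha(1)\lesssim d^4e^{-3am}\lesssim e^{-2am}$. \qed

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor:brack}]
Assumption \ref{asn:ent} remains true when $p$ increases, so assume $p\ge2+2/a$. Let $\eps_j=2^{-j}$, and let $j_0$ be the largest index with $\eps_{j_0}\ge n^{-1/p}$. For $f\in\cF$ choose a bracket containing $f$ at each level $1,\dots,j_0$. Let $u_j$ be the minimum of $1$ and the upper endpoints at levels $1,\dots,j$, so that $u_0=1$. Put $g_j=u_j-u_{j-1}$. Then
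\[
(P_n-P)f\le2\eps_{j_0}+\sum_{j=1}^{j_0}(P_n-P)g_j.
\]
We have $g_j\le0$ and $\|g_j\|_{L_2(P)}\le4\eps_j$, and $g_j$ ranges over at most $\exp(C\eps_j^{-p})$ functions with resolution $n^B$. Because $g_j\le0$, \eqref{eq:mgf} applies to $\lambda g_j$ for every $\lambda>0$. Using \eqref{eq:max} with a smaller $\delta$ and optimizing over $\lambda$,
\[
\E\max(P_n-P)g_j\lesssim n^{\delta/2}\eps_j\big(\eps_j^{-p}/n\big)^{\frac a{2(1+a)}}\le n^{\delta/2}\eps_j\big(\eps_j^{-p}/n\big)^{\frac1p}=n^{\frac\delta2-\frac1p}.
\]
Sum over the $O(\log n)$ levels, and repeat the argument for $-\cF$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:erm}]
Keep only the functions $l$ that are associated with some $g\in\cG$. They satisfy $Pl^2\le Pg^2+2\eps\le b\,Pl+3b\eps$. With $\lambda=1/(2b)$, \eqref{eq:mgf} gives $\log Pe^{-\lambda l}\le-\lambda Pl/2+2\lambda\eps$. By \eqref{eq:max},
\[
\E\max_l\big(Pl/2-P_nl\big)\lesssim\eps+\Pi_n(H,D).
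\]
The function $\hat l$ associated with $\hat g$ satisfies $P\hat g\le P\hat l+\eps$ and $\E P_n\hat l\le\E P_n\hat g\le\inf_\cG Pg$. The claim follows.
\end{proof}

\section{Proofs from the applications}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Let $\eps_n=n^{-1/(2+p)}$, and write $g=f-f_\star$ for $f$ in the net. By \eqref{eq:noise}, the exponential of $\sum_t\big(\xi_tg(X_t)/4-g(X_t)^2/32\big)$ has mean at most $1$. Jensen's inequality gives
\[
\E\max_g\big(2P_n(\xi g)-\tfrac14P_ng^2\big)\le8A\eps_n^{-p}/n=8A\eps_n^2.
\]
The function $\hat g=\hat f-f_\star$ minimizes $P_ng^2-2P_n(\xi g)$. Comparison with a net element within $\eps_n$ of $f_\star$ shows that this minimum has expectation at most $\eps_n^2$. Hence $\E P_n\hat g^2\lesssim\eps_n^2$.

Let $x\mapsto\tilde x$ round to a grid so fine that $f-f_\star$ changes by at most $\eps_n/8$ for every $f\in\cF$. The grid has polynomially many points. For dyadic $\tau\in[\eps_n,1]$, take a $\tau/8$-net of $\cF$, and associate with each of its elements $f'$ the set $A_{f'}=\{x:|(f'-f_\star)(\tilde x)|>3\tau/4\}$. If $\|f-f'\|_\infty\le\tau/8$, then
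\[
\{|f-f_\star|>\tau\}\subset A_{f'}\subset\{|f-f_\star|>\tau/2\}.
\]
Theorem \ref{thm:iso}, applied to the indicators of these sets, yields
\[
\tau^2\,\E P(|\hat g|>\tau)\lesssim(\log n)^2\,\E P_n\hat g^2+n^{\delta/2}\tau^2(\tau^{-p}/n)^{\frac a{1+a}}.
\]
The last term is a multiple of a power of $\tau$, so it is largest at $\tau=1$ or $\tau=\eps_n$. It is thus at most $n^{\delta/2}(n^{-a/(1+a)}+\eps_n^2)$. The upper bound follows from $P\hat g^2\le4\eps_n^2+4\sum_\tau\tau^2P(|\hat g|>\tau)$.

For the lower bound, use the chain of Proposition \ref{prop:sticky} with $H=1$. Place state $0$ where the two functions agree and state $1$ where they differ, and take independent noise. With probability at least $1/2$ state $1$ is not visited, and the data are then the same under both functions. Their squared $L_2(P)$ distance is a fixed multiple of $\mu=cn^{-a/(1+a)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
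The excess losses $g=|y-f(x)|-|y-f_\star(x)|$ satisfy $Pg^2\le b\,Pg$ by the margin condition. Take $\eps=n^{-1/(p+1+1/a)}$, and let $[l,u]\ni f$ and $[l_\star,u_\star]\ni f_\star$ be brackets of width $\eps$, truncated to $[0,1]$. The function $y(l_\star-u)+(1-y)(l-u_\star)$ lies between $-1$ and $g$, and is within $2\eps$ of $g$ in $L_1$. These functions have resolution $2n^B$. Corollary \ref{cor:erm} gives the upper bound, because $(\eps^{-p}/n)^{a/(1+a)}=\eps$.

For the lower bound, use Proposition \ref{prop:sticky} with $H=\lfloor\eps^{-p}\rfloor$, so that $\mu$ is of order $\eps$. Let $\cF$ consist of the indicators of subsets of $[H]$, and let the labels be noiseless. The margin condition holds with $b=1$. The class fits in one bracket of $L_1$-width $\mu$, so Assumption \ref{asn:ent} holds with constants free of $n$. Draw $f_\star$ uniformly from $\cF$. Any estimator errs with probability $1/2$ at each unvisited state of $[H]$, and so has expected risk at least $\mu/4$.
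\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dnn}]
The excess losses $g=(y-f(x))^2-(y-f_\star(x))^2$ satisfy $|g|\le4$, $Pg=\|f-f_\star\|_{L_2(P)}^2$ and $Pg^2\le16Pg$. The networks have $O(N^2)$ weights. As the depth is constant, they are Lipschitz in the input and in the weights with constants polynomial in $n$. Round the weights and the pair $(x,y)$ to precision $n^{-C}$. After division of the losses by $4$, this gives minorants as in Corollary \ref{cor:erm}, with $\eps=1/n$, $H\lesssim N^2\log n$ and $D$ polynomial in $n$. The risk is therefore at most a constant times $N^{-4\nu/d}+n^\delta(N^2/n)^{a/(1+a)}$, and the stated $N$ balances the two powers.
\end{proof}

\section{Proofs of the supplementary results}\label{sec:aux}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
By uniform approximation, suppose that $U$ and $V$ take finitely many values $u_i$ and $v_j$. Put $\gamma_{ij}=\PP(U=u_i,V=v_j)-\PP(U=u_i)\PP(V=v_j)$. For all signs $\eps_i,\eps_j'$, the sum $\sum\gamma_{ij}\eps_i\eps_j'$ is a signed sum of four covariances of events. It is therefore at most $4\alpha(\sigma(U),\sigma(V))$. Grothendieck's inequality \cite{Pisier} states that replacing the products of signs by inner products of vectors of norm at most $1$ increases the maximum by at most a universal factor, which is less than $2$. Finally, $\sum\gamma_{ij}\langle u_i,v_j\rangle=\E\langle U,V\rangle-\langle\E U,\E V\rangle$.
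\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:area}]
(i) For finite $A\subset\mathbb Z$, let $\tau(A)=\sum_{t\in A}\mathrm{Ent}(X_t)-\mathrm{Ent}(X_A)$. For $t\notin A$ we have $\tau(A\cup\{t\})-\tau(A)=I(X_t;X_A)$. Let $T_n(r)=\E\,\tau(S_r\cap[n])$, a polynomial in $r$ with $T_n(0)=0$. Adding the points from left to right, and differentiating in $r$, give respectively
\[
T_n(r)=r\sum_{t=1}^n\E\,I(X_t;X_{S_r\cap[t-1]}),\qquad T_n'(r)=\sum_{t=1}^n\E\,I(X_t;X_{(S_r\cap[n])\setminus\{t\}}).
\]
The summands lie in $[0,\log D]$. By stationarity and martingale convergence, they tend to $\cI(r)$ and $\cJ(r)$ as $\min(t,n-t)\to\infty$. So $T_n(r)/n\to r\cI(r)$ and $T_n'(r)/n\to\cJ(r)$. Bounded convergence gives the integral formula. Adding the points from right to left gives the formula with $S_r^+$. Lastly, $2r\cI(2r)\ge\int_r^{2r}\cJ\ge r\cJ(r)$.

(ii) Let $A=S_r\cap[n]$ and $B=(S_{r'}\setminus S_r)\cap[n]$. Subscripts $<t$ and $>t$ denote the parts of a set on either side of $t$. The chain rule over $B$, and then over $A$, gives
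\[
I(X_A;X_B)=\sum_{t\in B}I(X_t;X_A\mid X_{B_{<t}})\ge\sum_{t\in B}I\big(X_t;X_{A_{>t}}\mid X_{(A\cup B)_{<t}}\big),
\]
\[
I(X_A;X_B)=\sum_{t\in A}I(X_t;X_B\mid X_{A_{<t}})\le\sum_{t\in A}I\big(X_t;X_{(A\cup B)\setminus\{t\}}\big).
\]
The summands on the right do not depend on the mark of $t$. Take expectations, divide by $n$, and let $n\to\infty$ as in (i). We get $(r'-r)\,\E\,I(X_0;X_{S_r^+}\mid X_{S_{r'}^-})\le r\cJ(r')$, and $r'-r\ge r'/2$. Time reversal gives the second statement.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
We have $\E\,w_\cA(X_0)\le\E[1/P(\{X_0\})]\le D$. For an $\cA$-measurable random function $\varphi$, we have $\E\varphi(X_0)=\E P(\varphi w_\cA)$, and likewise for $\cB$. The rest of (i), and (ii), follow by taking indicators.

For (iii), the expected logarithm equals $\E P\big(w_\cB\log(w_\cB/w_\cA)-w_\cB+w_\cA\big)$. The integrand is non-negative. Where $w_\cB>4w_\cA$, it is at least $(\log4-1)w_\cB\ge w_\cB/3$.
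\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flag}]
The vectors form a basis with probability at least $1-2/B$. Conditioning on this event changes the covariance by $O(1/B)$. The pair $(\Phi,\Phi')$ is then uniform among pairs of complete flags in relative position $\sigma$. Let $T_\sigma\psi=\E[\psi(\Phi')\mid\Phi]$, a contraction on $L_2$ of the uniform measure on complete flags. Let $E$ be the projection onto constants. It suffices to bound $\|T_\sigma-E\|$.

For $i\in[d]$, let $R_i$ average over the $B$ flags that differ from a given flag exactly in the $i$th subspace. Iwahori's relations \cite{Iwahori} say that $T_\sigma$ is the product of the $R_i$ along a reduced word for $\sigma$ in adjacent transpositions, that $R_i^2=(1-1/B)R_i+\mathrm{Id}/B$, and that $R_i$ and $R_j$ commute when $|i-j|>1$. A reduced word has at most $d^2$ letters. Since $\sigma$ is indecomposable, every $i\in[d]$ occurs in it.

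Adjacent operators nearly commute. Indeed, $Q_i=(BR_i+\mathrm{Id})/(B+1)$ is the conditional expectation given all subspaces but the $i$th. Fixing all subspaces but the $i$th and $(i+1)$th leaves the incident point--line pairs of a projective plane of order $B$. The non-trivial singular values of its normalized incidence matrix equal $\sqrt B/(B+1)$. So $Q_iQ_{i+1}$ and $Q_{i+1}Q_i$ are both within $1/\sqrt B$ of the average over that plane, and $\|R_iR_{i+1}-R_{i+1}R_i\|\le C/\sqrt B$.

In $R_jT_\sigma$, move $R_j$ to the right until it meets another $R_j$, and merge the two. This shows that $\|R_jT_\sigma-T_\sigma\|\le Cd^2/\sqrt B$ for every $j$. For the order-reversing permutation $\omega$ it follows that
\[
\|T_\omega T_\sigma-T_\sigma\|\le Cd^4/\sqrt B.
\]
The operator $T_\omega$ averages over the $B^{d(d+1)/2}$ flags opposite to a given one. There are $\prod_{i=1}^d(1+B+\dots+B^i)$ flags in all, so the opposite ones form a fraction at least $1-d/B$. Hence $\|T_\omega-E\|\le2d/B$. Since $ET_\sigma=E$, we conclude that $\|T_\sigma-E\|\le Cd^4/\sqrt B$.
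\end{proof}

\end{document}
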